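# Exact Broken-Bond Rules for the Surface Energy of Tight-Binding fcc Metals

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive broken-bond rules for all surface orientations of an fcc metal from the zero-temperature band energy of a tight-binding Hamiltonian with fixed matrix elements. For any number of orbitals with first-neighbor hopping, the surface energy per broken bond, as a function of the Fermi level, has the same area and centroid for every orientation. For the canonical $d$ band its width varies by at most 3.4%. A refined rule expresses every surface through six reference surfaces. It obeys four such sum rules, is exact for all site energies depending on the first shell, and belongs to a sequence of rules converging at every filling. For a single band we solve the problem completely: the surface energy is exactly a sum over broken bonds, with orientation-independent bond energies given by a bulk integral. No such pair law exists for the canonical $d$ band.

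## I. INTRODUCTION

To predict the shape of a metal particle or the faceting of a stepped surface one needs the surface energy for all orientations, whereas a slab calculation supplies one orientation at a time. Galanakis, Papanikolaou and Dederichs [1], extending work on the noble metals [2], found a simple regularity in their *ab-initio* results for six orientations. The energy per surface atom follows the number $N$ of broken first-neighbor bonds,

$$\gamma_{hkl}\simeq \tfrac13 N\,\gamma_{111},\tag{1}$$

to within about 7% for Rh, Pd, Ir and Pt. Li, Zhu and Gao [3] later found this proportionality for thirteen orientations of eleven fcc metals, and posed its explanation as an open question.

The usual descriptions beyond Eq. (1) assume a form of the energy and fit its coefficients. Pair potentials give a sum over broken bonds [4,5], and Vitos and collaborators fitted effective pair potentials to three low-index surfaces [6]. Other models use site energies depending on coordination [7,8]. Barreteau and collaborators compared both types with numerical tight-binding results for several families of vicinal surfaces [9]. The band energy itself is neither a pair sum nor a function of coordination. Its expansion in closed paths was applied to low-index surfaces by Cyrot-Lackmann and Desjonquères [10], and it is well known that the second moment counts the broken bonds.

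In this contribution we obtain exact statements about the band energy for arbitrary Miller indices. To our knowledge the following are new:

- the control of the deviation from Eq. (1) for all orientations, Eqs. (9)–(12);
- the derivation of the six-surface rule (13) from band theory, with the error bound (14);
- the zero-temperature pair law (15).

In Section II we define the model and reduce the orientation dependence to geometry. In Section III we treat the transition metals and then the single band. All derivations are analytic, and the *ab-initio* numbers quoted are published ones.

## II. METHOD OF CALCULATION

### A. Model

We set the lattice constant to 1. A surface is labeled by the shortest normal vector $\mathbf m=(h,k,l)$ whose entries are integers of equal parity, so that (100) has $\mathbf m=(2,0,0)$. The integer $\mathbf m\cdot\mathbf x$ then numbers the layers, each of which has one atom per surface cell. By symmetry we take $h\ge k\ge l\ge0$.

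The number of broken bonds of a given neighbor shell is $\frac12\sum_{\mathbf R}|\mathbf m\cdot\mathbf R|$, summed over that shell [4]. For the first three shells this gives

$$\begin{aligned}N&=2h+k,\qquad N_2=h+k+l,\\ N_3&=5h+k+\max(2k,h+l)+\max(2k,h-l)+\max(2l,h-k).\end{aligned}\tag{2}$$

The Hamiltonian $H$ has cubic symmetry, $\nu$ orthonormal orbitals per site, an on-site matrix $t_0$, and hopping matrices $t_{\mathbf R}=t_{-\mathbf R}^\dagger$ of finite range. A slab is obtained by keeping $L$ layers with unchanged matrix elements. Relaxation and self-consistent level shifts are thus excluded. With $f_\mu(x)=\min(x-\mu,0)$, the surface energy per surface atom and spin at Fermi level $\mu$ is

$$\gamma_{\mathbf m}(\mu)=\lim_{L\to\infty}S_L[f_\mu],\qquad S_L[g]=\tfrac12\left[\mathrm{Tr}_L\,g(H)-L\langle\mathrm{tr}\,g(H(\mathbf k))\rangle\right].\tag{3}$$

Here $\mathrm{Tr}_L$ is the slab trace per surface cell and $\langle\cdots\rangle$ is the Brillouin-zone average.

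### B. Convergence with Slab Thickness

Let $I$ be the smallest interval containing the bulk spectrum and $W$ its length. Let $r$ be the largest value of $\mathbf m\cdot\mathbf R$ among the hopping vectors, and write $\gamma^L(\mu)=S_L[f_\mu]$.

For $L\ge2r$ and fixed $\mathbf k_\parallel$, close the slab into a ring with Bloch phase $\theta$. Averaging the ring trace over $\theta$ and $\mathbf k_\parallel$ gives exactly the bulk term in Eq. (3). The closing term couples the first $r$ layers only to the last $r$, so it has at most $\nu r$ eigenvalues of either sign. It therefore changes the number of levels below $\mu$ by at most $\nu r$, and

$$|d\gamma^L/d\mu|\le\nu r/2 .\tag{4}$$

Slab and ring have equal traces and spectra inside $I$, so $\gamma^L$ vanishes outside $I$. The slab Hamiltonian is the $\theta$ average of the ring Hamiltonian and $\mathrm{Tr}f_\mu$ is concave, so $\gamma^L\ge0$. These three properties also hold at each $\mathbf k_\parallel$ separately.

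On $I$, any smooth $g$ equals $-\int_I g''(\mu)f_\mu\,d\mu$ up to a linear function. Hence

$$S_L[g]=-\int g''(\mu)\,\gamma^L(\mu)\,d\mu .\tag{5}$$

For $g=x^n$ the traces are sums over closed paths $P$ of $n$ steps from the origin, on-site steps included. A path has the weight $a_P=\mathrm{tr}(t_{\mathbf R_1}\cdots t_{\mathbf R_n})$ and the *thickness*

$$w_P(\mathbf m)=\max_{\mathbf x\in P}\mathbf m\cdot\mathbf x-\min_{\mathbf x\in P}\mathbf m\cdot\mathbf x .$$

It fits into a thick slab in $L-w_P$ ways, a count that goes back to Kac [11]. Every moment of $\gamma^L$ is therefore independent of $L$ for large $L$.

By Eq. (4), every subsequence of the $\gamma^L$ has a uniformly convergent subsequence. All the limits have the same moments on $I$, so they coincide. Thus the limit (3) exists uniformly in $\mu$, inherits Eqs. (4) and (5), and satisfies

$$\int\mu^{n-2}\gamma_{\mathbf m}(\mu)\,d\mu=\frac1{2n(n-1)}\sum_P a_P\,w_P(\mathbf m),\qquad n\ge2 .\tag{6}$$

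The same surface energy results at a fixed number $n_e$ of electrons per atom. The slab energy is then $\max_\mu(\mathrm{Tr}_Lf_\mu+\mu Ln_e)$, and the maximizer tends to the bulk Fermi level.

### C. Thickness of Small Clusters

The thickness of a triangle or a parallelogram is half the sum of $|\mathbf m\cdot\mathbf R|$ over its sides.

For a general cluster, $w$ is linear in $\mathbf m$ except across planes $\mathbf m\cdot\mathbf R=0$, where $\mathbf R$ joins two of its sites. Suppose that all these $\mathbf R$ can be covered in at most two first-neighbor hops. Those along $\langle100\rangle$ and $\langle110\rangle$ give mirror planes, which do not enter the wedge $h>k>l>0$. Those along $\langle211\rangle$ give three planes that do:

$$h=k+2l,\qquad 2k=h+l,\qquad h=2k+l .$$

On the stereographic triangle these planes join (110) to (311), (111) to (210), and (210) to (311), respectively. The first two cross at (531). They divide the wedge into five triangular cones, whose edges are the six orientations of Table I. We call a function *admissible* if it is linear on each of these cones. It is then fixed by its six values in Table I.

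Let $d_1\ge\dots\ge d_6$ be the numbers $(h\pm k)/2$, $(h\pm l)/2$, $(k\pm l)/2$ in decreasing order. An atom in layer $i=0,1,\dots$ below the surface loses the bonds with $\mathbf m\cdot\mathbf R>i$. Hence $d_j$ counts the atoms per surface cell that lose at least $j$ bonds, and $\sum_jd_j=N$.

The $d_j$ are admissible, since their order changes only on the planes above. They also form a basis: by Table I, the function

$$\gamma_{\mathbf m}=\sum_{j=1}^6e_j\,d_j(\mathbf m)\tag{7}$$

takes any six prescribed values if

$$\begin{aligned}e_2&=\gamma_{311}-\gamma_{110},&e_4&=\gamma_{100}-\gamma_{111},\\ e_6&=\gamma_{210}-\gamma_{110}-\gamma_{111},&e_1&=\gamma_{531}-\gamma_{210}-e_2-e_4,\\ e_3&=\gamma_{111}-e_1-e_2,&e_5&=\gamma_{110}-\gamma_{100}-e_1 .\end{aligned}\tag{8}$$

**Table I.** The six reference surfaces. The last two columns give the relative width $s_{\mathbf m}/s_{111}$ derived in Section III A.

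| Surface | $\mathbf m$ | $d_1,\dots,d_6$ | $N$ | $N_2$ | $N_3$ | $s$ band | $d$ band |
|---|---|---|---|---|---|---|---|
| (111) | 1,1,1 | 1,1,1,0,0,0 | 3 | 3 | 12 | 1 | 1 |
| (100) | 2,0,0 | 1,1,1,1,0,0 | 4 | 2 | 16 | 0.967 | 0.980 |
| (110) | 2,2,0 | 2,1,1,1,1,0 | 6 | 4 | 20 | 0.967 | 0.973 |
| (311) | 3,1,1 | 2,2,1,1,1,0 | 7 | 5 | 24 | 0.971 | 0.975 |
| (210) | 4,2,0 | 3,2,2,1,1,1 | 10 | 6 | 32 | 0.960 | 0.966 |
| (531) | 5,3,1 | 4,3,2,2,1,1 | 13 | 9 | 42 | 0.967 | 0.970 |

## III. SURFACE ENERGIES AND ANISOTROPY RATIOS

### A. Transition Metals

Here the number of orbitals is arbitrary and hopping is restricted to first neighbors.

#### 1. Sum Rules

*For every orientation, Eq. (1) holds exactly for the area and the first moment of the curve $\gamma_{\mathbf m}(\mu)$:*

$$\int\gamma_{\mathbf m}\,d\mu=\tfrac12\tau_2N,\qquad\int\mu\,\gamma_{\mathbf m}\,d\mu=\left(\tau_3+\tfrac12\tau_0\right)N.\tag{9}$$

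Here $\tau_2=\mathrm{tr}\,t_{\mathbf R}t_{-\mathbf R}$, $\tau_0=\mathrm{tr}\,t_0t_{\mathbf R}t_{-\mathbf R}$, and $\tau_3$ is the weight of a first-neighbor triangle. By cubic symmetry they are the same for all bonds and all triangles.

To prove Eq. (9) we use Eq. (6). For $n=2$ the twelve paths that leave the origin have total thickness $2N$. For $n=3$ the paths with one on-site step have total thickness $6N$. In the 48 triangular paths each neighbor vector occurs four times at each of three positions, so their total thickness is $\frac12\cdot12\cdot2N=12N$. These totals give Eq. (9).

The deviation $D_{\mathbf m}=\gamma_{\mathbf m}-\frac13N\gamma_{111}$ is therefore orthogonal to 1 and $\mu$. We can now apply the argument of Ducastelle and Cyrot-Lackmann [12]. Unless $D_{\mathbf m}$ vanishes identically it changes sign at least twice, since otherwise its product with some linear function would have a fixed sign. *Every orientation thus has at least two Fermi levels inside $I$ at which Eq. (1) is exact.* A first-neighbor repulsive pair potential leaves $D_{\mathbf m}$ unchanged.

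#### 2. Size and Sign of the Deviation

The rule first fails for paths of four hops. There are 540 of these, sorted in Table II.

- Twelve stay on one bond.
- Another $2\cdot12\cdot11=264$ use two bonds meeting at an atom.
- The remaining 264 visit four sites. Their second site after the origin is a first, second or third neighbor in $12\cdot12$, $6\cdot12$ and $24\cdot2$ cases. The first group divides equally into tetrahedra, quarter octahedra and planar rhombi. The second consists of 48 quarter octahedra and 24 squares, and the third of rhombi.

The planar thicknesses follow from the half-perimeter formula. A tetrahedron has thickness $(h+k)/2=d_1$. A quarter octahedron consists of two opposite vertices of an octahedron and two adjacent equatorial ones. Its twelve positions have thickness $h$ (four times), $(h+k)/2$ (six times) and $(h+l)/2$ (twice).

**Table II.** Closed paths of four hops. The weights are those of the canonical $d$ band.

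| Path | Number | Mean thickness | Weight |
|---|---|---|---|
| one bond | 12 | $N/6$ | $a_0=1810$ |
| two bonds, 60° | 96 | $N/4$ | $a_{60}=54865/64$ |
| two bonds, 90° | 48 | $(N+N_2)/6$ | $a_{90}=2665/4$ |
| two bonds, 120° | 96 | $N/6+N_3/24$ | $a_{120}=54865/64$ |
| two bonds, 180° | 24 | $N/3$ | $a_{180}=1810$ |
| square | 24 | $N/3$ | $a_s=8785/16$ |
| rhombus | 96 | $N/3$ | $a_r=-638015/4096$ |
| tetrahedron | 48 | $d_1$ | $a_t=259585/4096$ |
| quarter octahedron | 96 | $(5N+N_2-6d_1)/12$ | $a_o=-13815/256$ |

With each $a$ denoting the mean weight of its class, Eq. (6) becomes

$$24\int\mu^2\gamma_{\mathbf m}\,d\mu=AN+8(a_{90}+a_o)N_2+4a_{120}N_3+48(a_t-a_o)d_1 .\tag{10}$$

For $t_0=0$,

$$A=2a_0+24a_{60}+8a_{90}+16a_{120}+8a_{180}+8a_s+32a_r+40a_o .$$

On-site steps alter only $A$. Subtracting $N/3$ times the (111) value gives

$$\int\mu^2D_{\mathbf m}\,d\mu=-\tfrac13(a_{90}+a_t)(h-k)-\tfrac13(a_{90}+a_o)(k-l)-\tfrac16a_{120}(4N-N_3).\tag{11}$$

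The function $4N-N_3$ is admissible and nonnegative in Table I, so it is nonnegative everywhere.

We evaluate two cases with $t_0=0$. For an $s$ band with hopping $-1$, all $a$ equal 1, $\tau_2=1$ and $\tau_3=-1$. For the canonical $d$ band, $(dd\sigma,dd\pi,dd\delta)=(-6,4,-1)$. Its Slater–Koster matrix [13] along [110] has the blocks

$$\frac12\begin{pmatrix}3&5\\5&3\end{pmatrix},\qquad\frac14\begin{pmatrix}-19&5\sqrt3\\5\sqrt3&-9\end{pmatrix},\qquad 4,$$

acting on $(yz,zx)$, $(xy,3z^2-r^2)$ and $x^2-y^2$. The other directions follow by cubic symmetry. Multiplying these matrices gives $\tau_2=70$, $\tau_3=-27855/512$ and the weights in Table II. The four coefficients in Eq. (10) are then 54970.0, 4898.3, 3429.1 and 5632.3.

Regard $\gamma_{\mathbf m}(\mu)\ge0$ as a distribution in $\mu$. By Eq. (9), its variance $s_{\mathbf m}^2$ is the right side of Eq. (10) divided by $12\tau_2N$, minus $(2\tau_3/\tau_2)^2$. On each cone, the ratio of an admissible function to $N$ is a weighted mean of its edge values. The extremes over all orientations are therefore those of Table I, and for the $d$ band

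$$0.966\le s_{\mathbf m}/s_{111}\le1\qquad\text{for all }\mathbf m.\tag{12}$$

The curves $\gamma_{\mathbf m}(\mu)/N$ thus have equal area, equal centroid, and widths within 3.4% of that of (111). This requires no weakness of the many-atom terms. Triangles, squares and rhombi obey the broken-bond rule by geometry alone.

In both cases Eq. (11) is strictly negative for every orientation except (111). It follows that *$D_{\mathbf m}$ takes the signs $-,+,-$ at three increasing Fermi levels.* If it did not, there would be an interval $[\alpha,\beta]$ with $D_{\mathbf m}\le0$ inside and $D_{\mathbf m}\ge0$ outside. Then $\int\mu^2D_{\mathbf m}=\int(\mu-\alpha)(\mu-\beta)D_{\mathbf m}\ge0$, a contradiction. The final sign change agrees with Ref. [1], where all the ratios lie above the ideal ones for Ir and below them for Pd.

#### 3. A Six-Surface Rule

We now allow the $j$th bond lost by an atom to have its own energy $e_j$:

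$$\gamma_{\mathbf m}(\mu)=\sum_{j=1}^6e_j(\mu)\,d_j(\mathbf m)+\Delta_{\mathbf m}(\mu).\tag{13}$$

The $e_j$ are taken from the six reference surfaces through Eq. (8). Equal $e_j$ would give back Eq. (1).

*For every orientation, $\int\mu^j\Delta_{\mathbf m}\,d\mu=0$ for $j=0,1,2,3$.* Indeed, any two sites of a closed path of at most five steps are at most two hops apart. By Eq. (6) the first four moments of $\gamma_{\mathbf m}$ are admissible, so Eq. (7) reproduces them exactly. The remainder therefore vanishes identically or changes sign at least four times.

Site energies depending on coordination are a familiar assumption [7,8]. Here they are derived: through the fifth moment of the density of states, all angular dependence of the bonding on planar surfaces is absorbed into the $e_j$.

*For any cubic-symmetric site energy depending on which of the twelve neighbors are present, the rule has no remainder.* Such an energy is a polynomial $\sum_Cv_C\prod_{\mathbf x\in C}n_{\mathbf x}$ in the occupation numbers, where each $C$ consists of the atom and some of its neighbors. Its surface energy is $-\frac12\sum_Cv_Cw_C$, which is admissible. In this class the largest relative violation of Eq. (1) occurs on one of the six surfaces. Fewer than six cannot determine $\gamma$, because the $e_j$ can be chosen independently.

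The rule can be refined to any accuracy at fixed $\mu$. Cut the wedge by all planes $\mathbf m\cdot\mathbf R=0$ with $\mathbf R$ at most $p$ hops long, and write $\mathbf m=\sum_ic_i\mathbf m_i$, with $c_i\ge0$, in terms of the edges of its cone. Equation (13) is the case $p=2$. *For all orientations and all Fermi levels,*

$$\Big|\gamma_{\mathbf m}(\mu)-\sum_ic_i\gamma_{\mathbf m_i}(\mu)\Big|\le\frac{\pi\nu W}{12(2p+1)}\,N(\mathbf m).\tag{14}$$

To see this, call the difference $\Delta$. Paths of at most $2p+1$ steps have thicknesses linear on the cone, so the moments of $\Delta$ up to order $2p-1$ vanish. Since $r=d_1$ is linear on the wedge, Eq. (4) gives $|\Delta'|\le\nu d_1\le\nu N/3$.

Set $G(\phi)=\Delta(\mu_c+\frac12W\cos\phi)$ on $[0,\pi]$, with $\mu_c$ the center of $I$. It vanishes at both ends, and we extend it as an odd periodic function. Because $\sin j\phi/\sin\phi$ is a polynomial of degree $j-1$ in $\cos\phi$, $G$ has no harmonic of order below $2p+1$. Bohr's inequality [14] states that a periodic Lipschitz function without harmonics of order below $n$ obeys $\max|G|\le(\pi/2n)\sup|G'|$. With $|G'|\le\nu WN/6$, this is Eq. (14).

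The bound establishes uniform convergence. Its constant is too large to be a useful estimate at $p=2$.

#### 4. Comparison with Self-Consistent Calculations

Equation (13) predicts $\gamma_{331}\simeq\gamma_{111}+\gamma_{110}$ and $\gamma_{211}\simeq\gamma_{111}+\gamma_{311}$. Table III tests these relations on all the corresponding data of Refs. [1,2]. The mean absolute error falls from 1.6% to 1.1%. Eleven of the fourteen values are reproduced within 1%, against five for Eq. (1), at the cost of a second input energy. Pb remains poorly described, and five cases, notably Pt, become worse.

**Table III.** Published energies in eV per surface atom [1,2] and the errors of the two rules in percent.

| Surface | $\gamma$ | Eq. (1) | Eq. (13) | Surface | $\gamma$ | Eq. (1) | Eq. (13) |
|---|---|---|---|---|---|---|---|
| Rh(331) | 3.094 | +0.3 | −0.4 | Cu(211) | 2.255 | −0.2 | −0.7 |
| Pd(331) | 2.404 | +2.6 | +0.6 | Ag(211) | 1.877 | +0.5 | −0.1 |
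| Ir(331) | 3.652 | −1.4 | +1.0 | Au(211) | 2.110 | −1.6 | −0.9 |
| Pt(331) | 2.853 | +0.6 | +2.7 | Ca(331) | 1.234 | +1.4 | −1.6 |
| Cu(331) | 2.016 | +0.4 | −0.7 | Sr(331) | 1.094 | +2.3 | +0.1 |
| Ag(331) | 1.680 | +1.1 | −0.1 | Al(331) | 1.436 | +2.2 | −0.3 |
| Au(331) | 1.900 | −1.6 | +0.4 | Pb(331) | 1.118 | +6.8 | +5.2 |

Table 2 of Ref. [9] gives thirty further vicinal energies of Rh, Pd and Cu, from an $spd$ model with local charge neutrality. With the (111), (100) and (311) values of that table as input, Eq. (13) reproduces all thirty within 0.3%, while Eq. (1) errs by up to 5.5%.

On these straight-step surfaces Eq. (13) reduces to the known picture of noninteracting steps [6,9]. Its predictions involving (531) are not tested by these data.

### B. Single-Band Metals

We now take one orbital, with hopping of any finite range and dispersion $\varepsilon(\mathbf k)$. Let $\xi_{\mathbf k}=\varepsilon(\mathbf k)-\mu$.

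#### 1. Exact Pair Law

*At zero temperature, for every orientation and every Fermi level,*

$$\gamma_{\mathbf m}=\frac12\sum_{\mathbf R\ne0}J_{\mathbf R}\,|\mathbf m\cdot\mathbf R|=J_1N+J_2N_2+J_3N_3+\cdots,\tag{15}$$

*where $\sum|\mathbf R||J_{\mathbf R}|<\infty$ and the bond energies are the bulk quantities*

$$J_{\mathbf R}=-\langle\Phi(\mathbf q)\cos\mathbf q\cdot\mathbf R\rangle_{\mathbf q},\qquad\Phi(\mathbf q)=\tfrac12\langle U(\xi_{\mathbf k},\xi_{\mathbf k+\mathbf q})\rangle_{\mathbf k}.\tag{16}$$

*The kernel $U$ vanishes unless $\xi\xi'<0$, in which case*

$$U(\xi,\xi')=|\xi-\xi'|\ln|\xi-\xi'|-|\xi|\ln|\xi|-|\xi'|\ln|\xi'|.\tag{17}$$

We use the strong Szegő theorem [15]. If $\lambda(\theta)$ is a smooth complex periodic function with Fourier coefficients $\lambda_j$, the $L\times L$ Toeplitz matrix $T_L$ with symbol $e^\lambda$ satisfies

$$e^{-L\lambda_0}\det T_L\to\exp\sum_{j\ge1}j\lambda_j\lambda_{-j}.$$

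The interpretation of $j$ as a number of boundary crossings is discussed in Refs. [11,16], and $U$ is a special case of the kernel in Widom's trace formula [17]. Our task is to pass to the nonsmooth function $f_\mu$ in three dimensions and to control the sum over bonds.

For $\omega>0$ let $\lambda(\mathbf k)=\ln(1+i\xi_{\mathbf k}/\omega)$, with Fourier coefficients $\lambda_{\mathbf R}$, and let $g_\omega(x)=\ln[1+(x-\mu)^2/\omega^2]$. At fixed $\mathbf k_\parallel$ the slab trace of $g_\omega$ equals $2\ln|\det T_L|$. We apply the theorem and average over $\mathbf k_\parallel$, which the uniform bound (4) permits. Parseval's identity gives

$$\lim_{L\to\infty}S_L[g_\omega]=\frac12\sum_{\mathbf R}|\mathbf m\cdot\mathbf R|\,\mathrm{Re}\,\lambda_{\mathbf R}\lambda_{-\mathbf R}.\tag{18}$$

By Eq. (5) the left side is $\int g_\omega'(x)\gamma_{\mathbf m}'(x)\,dx$. Now $\gamma'_{\mathbf m}$ is bounded, and $\int_0^\infty g'_\omega(x)\,d\omega=\pi\,\mathrm{sgn}(x-\mu)$ converges absolutely. The $\omega$ integral of the left side is therefore $-2\pi\gamma_{\mathbf m}(\mu)$. This proves Eq. (15) with

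$$J_{\mathbf R}=-\frac1{2\pi}\int_0^\infty\mathrm{Re}\,\lambda_{\mathbf R}\lambda_{-\mathbf R}\,d\omega,\tag{19}$$

provided that sum and integral can be exchanged.

For this we use the Cauchy–Schwarz inequality,

$$\sum_{\mathbf R}|\mathbf R||\lambda_{\mathbf R}\lambda_{-\mathbf R}|\le\langle|\lambda|^2\rangle^{1/2}\langle|\nabla\lambda|^2\rangle^{1/2}.$$

For large $\omega$ the right side is $O(\omega^{-2})$. For small $\omega$ we have $|\lambda|=O(|\ln\omega|)$, and integration by parts gives

$$\langle|\nabla\lambda|^2\rangle=\frac1\omega\Big\langle\nabla\varepsilon\cdot\nabla\arctan\frac\xi\omega\Big\rangle\le\frac{\pi}{2\omega}\max|\nabla^2\varepsilon| .$$

The right side of the inequality is then $O(\omega^{-1/2}|\ln\omega|)$, which is integrable. This justifies the exchange and proves absolute convergence, even at van Hove singularities.

It remains to evaluate Eq. (19). For $\mathbf R\ne0$,

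$$\lambda_{\mathbf R}\lambda_{-\mathbf R}=-\frac12\Big\langle\cos[(\mathbf k-\mathbf k')\cdot\mathbf R]\Big(\int_{\xi_{\mathbf k'}}^{\xi_{\mathbf k}}\frac{dx}{x-i\omega}\Big)^2\Big\rangle_{\mathbf k,\mathbf k'},$$

because the inner integral is $\lambda(\mathbf k)-\lambda(\mathbf k')$ and terms depending on one wave vector average to zero. By residues,

$$\mathrm{Re}\int_0^\infty\frac{d\omega}{(x-i\omega)(y-i\omega)}=\begin{cases}-\pi/|x-y|,&xy<0,\\0,&xy>0.\end{cases}$$

The integrals converge absolutely, since $\int dx/|x-i\omega|$ grows only logarithmically as $\omega\to0$. The real part of the square thus integrates to $-2\pi\int_0^{|\xi|}\int_0^{|\xi'|}dx\,dy/(x+y)=-2\pi U$ if $\xi\xi'<0$, and to zero otherwise. This gives Eqs. (16) and (17).

The derivation applies to any Bravais lattice, which allows a check. For the half-filled chain with unit hopping, Eq. (19) gives $J_R=2(-1)^{R+1}/[\pi R(4R^2-1)]$. Hence $\sum_{R>0}RJ_R=\frac12-\frac1\pi$, the known energy of a chain end.

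#### 2. Cohesion, Jellium Limit and Steps

The function $\Phi$ is continuous and even, with $\Phi(0)=0$. Therefore $\Phi(\mathbf q)=\sum_{\mathbf R\ne0}J_{\mathbf R}(1-\cos\mathbf q\cdot\mathbf R)$, and

$$\sum_{\mathbf R\ne0}J_{\mathbf R}=\langle\Phi\rangle,\qquad\gamma_{\mathbf m}=\frac1\pi\int_0^\infty\Phi(\eta\,\mathbf m)\,\frac{d\eta}{\eta^2}.\tag{20}$$

If the $J_{\mathbf R}$ described a true pair potential, their sum would equal the band contribution $E_c$ to the cohesive energy. However, $U\le|\xi-\xi'|\ln2$, and the integral of $\xi'-\xi$ over occupied $\mathbf k$ and empty $\mathbf k'$ is $E_c$. Consequently

$$\sum_{\mathbf R\ne0}J_{\mathbf R}\le E_c\ln2 .\tag{21}$$

Bond energies that are exact for every planar surface thus miss at least 30% of the band cohesion. This is in line with Ref. [2], where the rule described the surfaces but underestimated the cohesive energies.

Equation (20) also contains the jellium limit. Suppose that $\varepsilon$ has a unique nondegenerate minimum at $\mathbf k=0$, and let $k_F\to0$. Then $k_F^{-5}\Phi(k_F\mathbf u)$ tends to a function of $u=|\mathbf u|$ alone. It is bounded uniformly in $k_F$ as follows.

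- For $u\le1$, $U$ is $O(k_F^2u)$ and is nonzero on a volume $O(k_F^3u)$. The bound is $O(u^2)$.
- For $u>1$, the volume is $O(k_F^3)$ and $U\le|\xi|[1+\ln(1+|\xi'/\xi|)]$, with $\xi$ the occupied level. The bound is $O(1+\ln u)$.

By dominated convergence, $\gamma_{\mathbf m}/(k_F^4|\mathbf m|)$ tends to a positive constant independent of orientation. In particular $\gamma_{100}/\gamma_{111}\to2/\sqrt3$ instead of $4/3$. A few-percent version of Eq. (1) valid at every filling is therefore false. The ratios 1.21–1.24 found for Ca, Sr and Pb [1] lie between these two values.

Finally we show that Eq. (15) does not extend to the $d$ band. Extend $\gamma_{\mathbf m}$ homogeneously in $\mathbf m$ and take $\mathbf m_\pm=(1,1,1)\pm\delta(2,-1,-1)$, with small rational $\delta>0$. These surfaces carry A and B steps, respectively.

In any sum of the form (15), bonds in the (111) plane contribute equally to both. The other bonds give a gradient along [111], by threefold symmetry. Hence $\gamma_{\mathbf m_+}-\gamma_{\mathbf m_-}=o(\delta)$. This equality of A and B step energies is known for pair potentials [9], and Eq. (15) makes it exact for a single band at any filling.

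In Eq. (10), however, $N$, $N_2$ and $N_3$ agree on $\mathbf m_\pm$, while $d_1(\mathbf m_+)-d_1(\mathbf m_-)=-\delta/2$. Thus

$$\int\mu^2(\gamma_{\mathbf m_+}-\gamma_{\mathbf m_-})\,d\mu=-(a_t-a_o)\,\delta .\tag{22}$$

For the canonical $d$ band $a_t-a_o\approx117.3$. *No pair energies of any range with $\int d\mu\sum|\mathbf R||J_{\mathbf R}|<\infty$ reproduce its surface energies at all fillings.* The sign argument used for Eq. (11) shows that the favored surface runs through A, B, A as the band fills. The last change matches the numerical finding of Ref. [18].

## IV. CONCLUSIONS

We have derived the broken-bond rule and its corrections from the band energy, for all fcc orientations. For first-neighbor hopping with any number of orbitals the rule satisfies two exact sum rules, and its leading violation is given by Eq. (11). The six-surface rule satisfies four, and its refinements converge uniformly in orientation and filling. Five of its reference surfaces were calculated in Ref. [1], so that only (531) is missing. For a single band, bond counting is exact once all shells are included, and it requires no surface calculation.

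These statements are proved for unrelaxed tight-binding Hamiltonians with fixed matrix elements. The 3.4% bound concerns the width of the surface-energy curve and not the error at an individual filling. For self-consistent calculations our evidence is the comparison of Section III A 4.
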